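\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\acts}{\curvearrowright}
\newcommand{\pcb}{\mathrm{pcb}}
\newcommand{\Roe}{B^p_{\mathrm{u}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\exc}{ex}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\inpro}[1]{\langle#1\rangle}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
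\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[$p$-exactness and amenability]{$p$-exactness and amenability for full $L_p$-operator algebras of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $1<p<\infty$ and $p\neq2$. We prove that the full $L_p$-operator algebra of a countable group is $p$-exact precisely when the group is amenable. The same holds for the algebra generated by the Koopman representation of any free probability measure preserving action, which is false for $p=2$. We also prove that a permutation representation on $\ell_pX$ generates a $p$-exact algebra precisely when its Schreier graph has property A. In particular, property A is characterized by $p$-nuclearity of the $\ell_p$ uniform Roe algebra.
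\end{abstract}
\maketitle

\section{Introduction}
Wassermann~\cite{Was76} found that the full $\mathrm{C}^*$-algebra of a free group is not exact. By the work of Kirchberg~\cite{Kir93}, exactness of $\mathrm{C}^*(\Ga)$ forces amenability of $\Ga$ whenever $\Ga$ has the factorization property, for example when it is residually finite (see also~\cite{BO08}). The question for arbitrary groups is a classical one. For permutation representations, exactness corresponds instead to Yu's \emph{property A}~\cite{Yu00}. This was proved for the regular representation in~\cite{Oza00}, for uniform Roe algebras by Sako~\cite{Sak20}, and for all permutation representations by Nishikawa~\cite{Nis24}.

These algebras have counterparts acting on $L_p$-spaces (\cite{Phi13},~\cite{GT15}), whose approximation properties are formulated with $p$-completely bounded maps (\cite{Pis90},~\cite{ALR10}). An, Lee and Ruan~\cite{ALR10} proved $p$-nuclearity of the reduced algebra of an amenable group. Recently Chung~\cite{Chu26} proved that property A implies $p$-nuclearity of the $\ell_p$ uniform Roe algebra, and that no assumption is needed when $p=1$. The Hilbert space proofs of the opposite implications rely on Arveson's extension theorem, quotient $\mathrm{C}^*$-norms or functional calculus, none of which is available for $p\neq2$.

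In this paper we settle the problem for full group algebras at every exponent $1<p<\infty$ other than $2$, with no hypothesis of approximation on the group.
\begin{thmA}[Main Theorem]\label{thm:A}
Let $\Ga$ be a countable group and $1<p<\infty$, $p\neq2$. The full $L_p$-operator algebra $F^p(\Ga)$ is $p$-exact if and only if $\Ga$ is amenable.

Moreover, for every essentially free measure preserving action on a standard probability space $(X,\mu)$, the algebra generated by the Koopman representation on $L_p(X,\mu)$ is $p$-exact if and only if $\Ga$ is amenable.
\end{thmA}
The second assertion fails at $p=2$: the Koopman representation of a Bernoulli shift of $\mathbb{F}_2$ generates the exact algebra $\IC\oplus\mathrm{C}^*_{\mathrm{red}}(\mathbb{F}_2)$. Our proof says nothing about $\mathrm{C}^*(\Ga)$.

For actions on sets it is enough that the exactness constant $\exc_p$ be finite.
\begin{thmA}\label{thm:B}
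Let a discrete group $\Ga$ act on a set $X$, and let $F^p_X(\Ga)\subset\IB(\ell_pX)$ be the algebra generated by the permutation representation. For $1<p<\infty$, $p\neq2$, the following are equivalent.
\begin{itemize}
\item The Schreier graph of $\Ga\acts X$ has property A.
\item $F^p_X(\Ga)$ is $p$-exact.
\item $\exc_p(F^p_X(\Ga))<\infty$.
\end{itemize}
\end{thmA}
This extends the main theorem of~\cite{Nis24} to all $1<p<\infty$. It yields the converse of Chung's theorem for every metric space of bounded geometry (Corollary~\ref{cor:Roe}).

The role of the assumption $p\neq2$ can be seen in the following special case.
\begin{ex}[Residually finite groups]
Let $1<p<2$, let $\Ga$ be residually finite with $F^p(\Ga)$ $p$-exact, and let $S\subset\Ga$ be finite. Exactness provides contractions $(c_s)_{s\in S}$ on some $\ell_p^n$ such that
\[\Norm{\sum_sb_s\otimes u_s}\leq(1+\ve)\Norm{\sum_sb_s\otimes c_s}\]
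for all matrices $b_s$ and all isometric representations $u$ on $L_p$-spaces. Take a finite quotient $Q$, and let $R:\ell_pQ\to L_p(\{\pm1\}^Q)$ send $\delta_y$ to the $y$-th coordinate function. For $u_s=\lambda_Q(s)$ and $b_s=R\lambda_Q(s)$, the vector $\sum_x\delta_x\otimes\delta_x$ shows that the left side is at least $\abs{S}$.

On the other hand, $R$ factors through $\ell_2Q$. So it almost annihilates an $\ell_p^n$-valued function once the $K$ largest values are removed, where $K$ depends on $n$ but not on $Q$ (see Lemma~\ref{lem:sign}). If $Q$ agrees with $\Ga$ on a large enough ball, those $K$ values see only the regular representation $\lambda$. Thus $\norm{\sum_s\lambda(s)}=\abs{S}$, and $\Ga$ is amenable.
\end{ex}
For a general group we replace $Q$ by a finite partition of a probability space. The group does not permute the partition, and the partition has to be chosen after $n$. What makes this work is an approximate form of Lamperti's theorem~\cite{Lam58} whose error does not depend on the number of atoms (Lemma~\ref{lem:stable}). As in~\cite{Nis24}, we represent a functional by vector-valued functions through the Hahn--Banach theorem, and obtain almost invariant vectors by taking their pointwise norms.

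\section{Preliminaries}
Throughout, $1<p<\infty$ and $1/p+1/q=1$. Pairings between $L_p$ and $L_q$ are bilinear.

\subsection{Definitions}
Write $\IM_n^p:=\IB(\ell_p^n)$. For operators $u_s$ on $L_p(\mu)$ and scalar $N\times N'$ matrices $b_s$, we regard $\sum_sb_s\otimes u_s$ as an operator from $\ell_p^{N'}(L_p(\mu))$ to $\ell_p^N(L_p(\mu))$. For a linear map $\vp$ between spaces of operators on $L_p$-spaces, $\norm{\vp}_\pcb$ is the supremum of the norms of $\id\otimes\vp$ over all matrix sizes. By padding with zeros, it makes no difference whether we allow rectangular matrices.

\begin{defn}
For a finite-dimensional space $E\subset\IB(L_p(\mu))$, let $\exc_p(E)$ be the infimum of $\norm{\vp}_\pcb\norm{\vp^{-1}}_\pcb$ over all $n$ and all linear injections $\vp:E\to\IM_n^p$, where $\vp^{-1}$ is defined on $\vp(E)$. For a closed subalgebra $A$, let $\exc_p(A)$ be the supremum of $\exc_p(E)$ over finite-dimensional $E\subset A$. We call $A$ \emph{$p$-exact} if $\exc_p(A)=1$.
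\end{defn}
For $\mathrm{C}^*$-algebras and $p=2$, this is the usual exactness~\cite{Pis95}. It clearly passes to subalgebras.

Following~\cite{ALR10}, $A$ is \emph{$p$-nuclear} if $\id_A$ is a point-norm limit of compositions $\psi\vp$ of $p$-complete contractions $\vp:A\to\IM_n^p$ and $\psi:\IM_n^p\to A$. This implies $p$-exactness. Indeed, on a finite-dimensional subspace $E$, point-norm convergence implies convergence in $\norm{\cdot}_\pcb$. If $\norm{(\psi\vp-\id)|_E}_\pcb\leq\delta<1$, then $\exc_p(E)\leq(1-\delta)^{-1}$. The same argument applies when $\psi$ takes values in $\IB(L_p(\mu))$, so our theorems also cover the definition of exactness by $p$-nuclear embeddings.

The algebra $F^p(\Ga)$ is the completion of $\IC[\Ga]$ for the supremum of the norms in all representations by invertible isometries on $L_p$-spaces. Its matrix norms are given by the same supremum. It is represented on a suitable $\ell_p$-direct sum of these spaces.

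We only need a one-sided consequence of exactness.
\begin{defn}
A finite family $(u_s)_{s\in S}$ in $\IB(L_p(\mu))$ is \emph{$C$-dominated} if there are $n$ and contractions $c_s\in\IM_n^p$ such that
\begin{equation}\label{eq:dom}
\Norm{\sum_sb_s\otimes u_s}\leq C\Norm{\sum_sb_s\otimes c_s}
\end{equation}
for all scalar matrices $b_s$ of a common size.
\end{defn}
\begin{lem}\label{lem:dom}
\begin{enumerate}
\item If $\exc_p(A)<C$, then every finite family of contractions in $A$ is $C$-dominated.
\item The image of a $C$-dominated family under a $p$-complete contraction is $C$-dominated.
\item If $(u_s)$ is $C$-dominated on $L_p$, then $(u_s^*)$ is $C$-dominated on $L_q$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take $\vp$ on the span of the family with $\norm{\vp}_\pcb=1$ and $\norm{\vp^{-1}}_\pcb\leq C$, and put $c_s:=\vp(u_s)$. Part (2) is immediate, and (3) follows by taking adjoints in \eqref{eq:dom}.
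\end{proof}

\subsection{Property A}
Let $\Ga\acts X$ be an action on a set and $\lambda_X$ the permutation representation on $\ell_pX$. Denote by $P_Y$ the coordinate projection onto $\ell_pY$. The \emph{$\ell_p$ uniform Roe algebra} $\Roe(\Ga\acts X)$ is the closed span of the operators $f\lambda_X(s)$ with $f\in\ell_\infty X$ and $s\in\Ga$. We use the Higson--Roe form of property A~\cite{HR00}.
\begin{defn}
The Schreier graph of $\Ga\acts X$ has \emph{property A} if, for every finite $S\subset\Ga$ and $\ve>0$, there are a finite $T\subset\Ga$ and a map $\eta:X\to\Prob(X)$ with $\supp\eta_x\subset Tx$ and $\norm{\eta_{sx}-\eta_x}_1\leq\ve$ for all $x\in X$ and $s\in S$.
\end{defn}
The first of the next two propositions is Chung's theorem. The second is a variant of the theorem that operator norm localization~\cite{CTWY08} implies property A~\cite{Sak14}. Both are proved in Section~\ref{appendix} in the generality we need.
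\begin{prop}[\cite{Chu26}]\label{prop:nuc}
If the Schreier graph has property A, then $\Roe(\Ga\acts X)$ is $p$-nuclear.
\end{prop}
For a finite set $T\subset\Ga$, call an operator $a$ on $\ell_pX$ a \emph{positive $T$-matrix} if $a=\sum_{t\in T}\lambda_X(t)a_t$ for finitely supported non-negative functions $a_t$ on $X$.
\begin{prop}\label{prop:onl}
Let $1<p<2$ and $C\geq1$. Suppose that for every finite $T\subset\Ga$ there is $K$ such that every positive $T$-matrix $a$ satisfies
\[\norm{a}\leq C\max_{\abs{Y}\leq K}\norm{P_Ya}.\]
Then the Schreier graph has property A.
\end{prop}

\section{Proof of Main Theorem}
We first turn the inequality \eqref{eq:dom} into a dilation of finitely many vectors. We then show that this dilation is close to one given by a point map.

\subsection{Notations}
Fix an essentially free measure preserving action $\Ga\acts(X,\mu)$ on a standard probability space, and put $u_sv:=v\circ s^{-1}$ for $v\in L_p(X,\mu)$. Measurable sets are taken modulo null sets, and all partitions are finite with non-null atoms. For a partition $\cQ$, let $\cV(\cQ)$ be the set of $\cQ$-measurable functions with values in $\{0,\pm1\}$, and $\Sigma(\cQ)$ the set of those with values in $\{\pm1\}$. We equip $\Sigma(\cQ)$ with the uniform probability measure. For $v\in\cV(\cQ)$ and a map $\pi:Z\to\cQ$, the function $v\circ\pi$ takes at $z$ the value of $v$ on the atom $\pi(z)$.

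Let $\widehat X$ be the Stone space of the measure algebra. It is compact, its clopen sets are the measurable subsets of $X$, and $\Ga$ acts on it by homeomorphisms. This action is free. To see it, let $s\neq e$ and take a maximal measurable set $A$ with $sA\cap A=\emptyset$. By essential freeness, every non-null set has a non-null subset disjoint from its image under $s$. So maximality gives $X=s^{-1}A\cup A\cup sA$, and each of these three sets is disjoint from its image under $s$.

The symbol $o(1)$ stands for a quantity that depends only on $p$ and $\ve$ and tends to $0$ with $\ve$. Uniform convexity of $\ell_p$ is used in the following form:
\begin{equation}\label{eq:uc}
\begin{gathered}
\text{if }\norm{f}_p,\norm{f'}_p,\norm{g}_q\leq1+o(1)\text{ and }\inpro{f,g}=\inpro{f',g}=1,\\
\text{then }\norm{f-f'}_p=o(1).
\end{gathered}
\end{equation}
For $p<2$, scalars $t_i$ and independent random signs $r_i$, we also use
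\begin{equation}\label{eq:type}
\IE\Bigl\lvert\sum_ir_it_i\Bigr\rvert^p\leq\Bigl(\sum_i\abs{t_i}^2\Bigr)^{p/2}\leq\sum_i\abs{t_i}^p.
\end{equation}

\subsection{Proof}
The first lemma is a finite form of Pisier's factorization theorem for $p$-completely bounded maps~\cite{Pis90}. The matrices $c_s$ act pointwise on $\ell_p(\Omega;\ell_p^n)$.
\begin{lem}\label{lem:HB}
Suppose that \eqref{eq:dom} holds with $1\leq C<1+\ve$. For finite sets $\cV\subset L_p(\mu)$ and $\cW\subset L_q(\mu)$, there are a finite set $\Omega$ and vectors $f_v\in\ell_p(\Omega;\ell_p^n)$, $g_w\in\ell_q(\Omega;\ell_q^n)$ such that
\begin{equation}\label{eq:dil}
\inpro{c_sf_v,g_w}=\inpro{u_sv,w}\qquad(s\in S,\ v\in\cV,\ w\in\cW),
\end{equation}
$\norm{f_v}\leq(1+\ve)\norm{v}$ and $\norm{g_w}\leq(1+\ve)\norm{w}$.
\end{lem}
\begin{proof}
We may assume that all $v$ and $w$ are unit vectors. Let $\cC\subset\IR^{\cV}\times\IR^{\cW}$ consist of the points that are coordinatewise at least $\bigl((\norm{f_v}^p)_v,(\norm{g_w}^q)_w\bigr)$ for some solution of \eqref{eq:dil}. This set is convex, because two solutions $(f,g)$ and $(f',g')$ give a third one,
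\[\bigl(t^{1/p}f\oplus(1-t)^{1/p}f',\ t^{1/q}g\oplus(1-t)^{1/q}g'\bigr)\qquad(0\leq t\leq1).\]

Let $\alpha,\beta$ be strictly positive probability vectors on $\cV,\cW$. For $\cW\times\cV$ matrices $b_s$, consider the functional
\[\sum_sb_s\otimes c_s\longmapsto\Bigl\langle\Bigl(\sum_sb_s\otimes u_s\Bigr)(\alpha_v^{1/p}v)_v,\ (\beta_w^{1/q}w)_w\Bigr\rangle.\]
By \eqref{eq:dom} it is well defined and has norm at most $C$. Extend it by the Hahn--Banach theorem to the finite-dimensional space of all operators from $\ell_p(\cV;\ell_p^n)$ to $\ell_p(\cW;\ell_p^n)$. The extension has the form $z\mapsto C\sum_{\omega\in\Omega}t_\omega\inpro{zf^\omega,g^\omega}$, where $t$ is a probability vector on a finite set and $\norm{f^\omega},\norm{g^\omega}\leq1$. Define
\[f_v(\omega):=(Ct_\omega/\alpha_v)^{1/p}f^\omega(v),\qquad g_w(\omega):=(Ct_\omega/\beta_w)^{1/q}g^\omega(w).\]
Testing on matrix units gives \eqref{eq:dil}. Moreover $\sum_v\alpha_v\norm{f_v}^p\leq C$ and $\sum_w\beta_w\norm{g_w}^q\leq C$.

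Hence $\inf_{\cC}L\leq C\,L(\mathbf{1})$ for every linear form $L$ with strictly positive coefficients. Since $\cC$ lies in the positive orthant, the same holds for non-negative coefficients. If $(1+\ve)\mathbf{1}\notin\cC$, separation gives $L\neq0$ with $(1+\ve)L(\mathbf{1})\leq\inf_{\cC}L$. Its coefficients are non-negative because $\cC$ is closed upwards, and this is a contradiction. So $(1+\ve)\mathbf{1}\in\cC$.
\end{proof}

The assignment $v\mapsto f_v$ need not be linear, so the stability theorem of Alspach~\cite{Als83} for almost isometries of $L_p$ does not apply to it. In the next proof, the first step is a disjointification in the manner of Dor~\cite{Dor75} and handles most sign functions. The second step passes to all of them by self-correction, as in~\cite{BLR93}.
\begin{lem}\label{lem:stable}
Let $1<p<2$, let $\cQ$ be a partition and $Z$ a finite set. Suppose that $f_v\in\ell_pZ$ $(v\in\cV(\cQ))$ and $g_w\in\ell_qZ$ $(w\in\Sigma(\cQ))$ satisfy
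\[\norm{f_v}\leq(1+\ve)\norm{v}_p,\qquad\norm{g_w}\leq1+\ve,\qquad\inpro{f_v,g_w}=\int vw\,d\mu.\]
Then there is a map $\pi:Z\to\cQ$ such that
\[\norm{f_v-(v\circ\pi)f_1}=o(1)\qquad\text{for every }v\in\Sigma(\cQ),\]
where $f_1$ is the vector attached to the constant function $1$.
\end{lem}
\begin{proof}
\emph{Step 1.} We find $\delta=o(1)$ with the following property. For each partition $\cR$ coarser than or equal to $\cQ$, there are $\pi_\cR:Z\to\cR$ and $H_\cR\in\ell_pZ$ such that
\begin{equation}\label{eq:good}
\norm{f_v-(v\circ\pi_\cR)H_\cR}\leq\delta
\end{equation}
holds for a proportion at least $1-\delta$ of all $v\in\Sigma(\cR)$.

For $A\in\cR$, write $f_A$ for the vector attached to the indicator function of $A$. Let $\pi_\cR(z)$ be an atom $A$ that maximizes $\abs{f_A(z)}$, and put
\[H_\cR(z):=f_{\pi_\cR(z)}(z),\qquad\rho:=\sum_z\sum_{A\neq\pi_\cR(z)}\abs{f_A(z)}^p.\]
Then $\norm{H_\cR}^p+\rho=\sum_A\norm{f_A}^p\leq(1+\ve)^p$. For $v\in\Sigma(\cR)$, the vector $F_v:=\sum_Av(A)f_A$ satisfies $\inpro{F_v,g_v}=1$, and so $\norm{F_v}\geq(1+\ve)^{-1}$. If $t_0\geq t_i\geq0$ for all $i$, concavity gives
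\[\Bigl(t_0^2+\sum_{i\geq1}t_i^2\Bigr)^{p/2}\leq t_0^p+\frac p2\sum_{i\geq1}t_i^p.\]
Together with the first inequality of \eqref{eq:type}, this yields
\[(1+\ve)^{-p}\leq\IE\norm{F_v}^p\leq\norm{H_\cR}^p+\frac p2\rho\leq(1+\ve)^p-\Bigl(1-\frac p2\Bigr)\rho.\]
Since $p<2$, we get $\rho=o(1)$. By \eqref{eq:type},
\[\IE\norm{F_v-(v\circ\pi_\cR)H_\cR}^p\leq\rho=o(1).\]
Also, the non-negative random variable $\norm{F_v}^p-(1+\ve)^{-p}$ has expectation $o(1)$. By Markov's inequality, outside a set of probability $o(1)$ we have both $\norm{F_v-(v\circ\pi_\cR)H_\cR}=o(1)$ and $\norm{F_v}\leq1+o(1)$. The latter gives $\norm{F_v-f_v}=o(1)$ by \eqref{eq:uc}. This proves the claim.

\emph{Step 2.} We may assume $\delta<1/16$. Put $\pi:=\pi_\cQ$ and fix any $v\in\Sigma(\cQ)$. For uniform $r\in\Sigma(\cQ)$, the product $rv$ is also uniform. So we can choose $r$ such that both $r$ and $rv$ satisfy \eqref{eq:good} for $\cQ$. Then
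\[\norm{f_{rv}-(v\circ\pi)f_r}\leq2\delta.\]
Let $\cR$ be the partition generated by $r$ and $v$. It has at most four atoms, so \eqref{eq:good} holds for \emph{every} element of $\Sigma(\cR)$, in particular for $1$, $r$, $v$ and $rv$. With $v':=v\circ\pi_\cR$, we obtain
\[\norm{f_{rv}-v'f_r}\leq2\delta,\qquad\norm{f_v-v'f_1}\leq2\delta,\qquad\bigl\lVert\abs{f_r}-\abs{f_1}\bigr\rVert\leq2\delta.\]
Therefore $\norm{(v'-v\circ\pi)f_r}\leq4\delta$. As $\abs{v'-v\circ\pi}\leq2$, it follows that $\norm{(v'-v\circ\pi)f_1}\leq8\delta$, and finally $\norm{f_v-(v\circ\pi)f_1}\leq10\delta$.
\end{proof}

Fix a finite set $S\subset\Ga$ containing $e$. For a partition $\cP$ and finite positive measures $\nu,\nu'$ on $\widehat X$, define
\[I_\cP(\nu,\nu'):=\frac1{\abs S}\sum_{s\in S}\sum_{B\in\cP}\nu(s^{-1}B)^{1/p}\,\nu'(B)^{1/q}.\]
This is weak${}^*$-continuous in $(\nu,\nu')$. By H\"older's inequality, it does not increase when $\cP$ is refined.
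\begin{lem}\label{lem:atoms}
Let $1<p<2$, and suppose that $(u_s)_{s\in S}$ satisfies \eqref{eq:dom} with contractions $c_s\in\IM_n^p$ and $1\leq C<1+\ve$. For every partition $\cP$, there are probability measures $\nu,\nu'$ on $\widehat X$, each supported on at most $n$ points, such that $I_\cP(\nu,\nu')\geq1-o(1)$.
\end{lem}
We stress that the error is independent of $\cP$ and $n$.
\begin{proof}
Let $\cQ$ be the common refinement of the partitions $s^{-1}\cP$, $s\in S$. Apply Lemma~\ref{lem:HB} to $\cV(\cQ)$ and $\Sigma(\cQ)$, and put $Z:=\Omega\times\{1,\dots,n\}$. Since $u_e=1$, both pairs of families $(f_v,c_e^*g_w)$ and $(c_ef_v,g_w)$ satisfy the hypotheses of Lemma~\ref{lem:stable}. So, with $f:=f_1$ and $h:=c_ef_1$, there are maps $\pi,\pi':Z\to\cQ$ such that
\[\norm{f_v-(v\circ\pi)f}=o(1),\qquad\norm{c_ef_v-(v\circ\pi')h}=o(1)\qquad(v\in\Sigma(\cQ)).\]

Let $v\in\Sigma(\cP)$ and $s\in S$. Both $v$ and $v\circ s$ belong to $\Sigma(\cQ)$, and $u_s(v\circ s)=v$. By \eqref{eq:dil}, the vectors $c_sf_{v\circ s}$ and $c_ef_v$ both pair to $1$ with $g_v$. They differ by $o(1)$ in view of \eqref{eq:uc}, and thus
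\[\bigl\lVert c_s\bigl(((v\circ s)\circ\pi)f\bigr)-(v\circ\pi')h\bigr\rVert=o(1).\]
Take a unit vector $h^*\in\ell_qZ$ with $\inpro{h,h^*}=\norm{h}\geq(1+\ve)^{-1}$. We pair the difference above with $(v\circ\pi')h^*$ and average over $v\in\Sigma(\cP)$. The values of $v$ on distinct atoms are orthogonal, so
\begin{equation}\label{eq:avg}
\sum_{B\in\cP}\operatorname{Re}\bigl\langle c_s(\chi_{s^{-1}B}f),\ \chi'_Bh^*\bigr\rangle\geq1-o(1).
\end{equation}
Here $\chi_Y$ and $\chi'_Y$ are the indicator functions of $\{z:\pi(z)\subset Y\}$ and $\{z:\pi'(z)\subset Y\}$.

Choose a point $x_A\in\widehat X$ in each atom $A\in\cQ$. For $\omega\in\Omega$, define
\[\nu_\omega:=\sum_{j=1}^n\abs{f(\omega,j)}^p\delta_{x_{\pi(\omega,j)}},\qquad\nu'_\omega:=\sum_{j=1}^n\abs{h^*(\omega,j)}^q\delta_{x_{\pi'(\omega,j)}}.\]
We now take norms in $\ell_p^n$ and $\ell_q^n$. Since $c_s$ is a contraction, the contribution of $\omega$ to the $B$-th term of \eqref{eq:avg} is at most $\nu_\omega(s^{-1}B)^{1/p}\nu'_\omega(B)^{1/q}$. Hence
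\[\sum_\omega I_\cP(\nu_\omega,\nu'_\omega)\geq1-o(1),\qquad\sum_\omega\nu_\omega(\widehat X)^{1/p}\nu'_\omega(\widehat X)^{1/q}\leq\norm{f}\norm{h^*}\leq1+\ve.\]
For some $\omega$, the measures $\nu_\omega$ and $\nu'_\omega$ are non-zero and their normalizations have the required property.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Every countable group has an action of the kind considered, namely the Bernoulli shift on $[0,1]^\Ga$. So it is enough to treat both assertions for our fixed action.

Suppose that $F^p(\Ga)$ or the Koopman algebra is $p$-exact. By Lemma~\ref{lem:dom}, every finite family of Koopman operators is $C$-dominated for every $C>1$. The adjoint of $u_s$ is the Koopman operator of $s^{-1}$ on $L_q$, so the same lemma allows us to assume $1<p<2$.

Fix a finite set $S\ni e$ and $\ve>0$. This fixes $n$ and an error $\kappa=o(1)$ in Lemma~\ref{lem:atoms}. The pairs of probability measures on $\widehat X$ with at most $n$ atoms each form a weak${}^*$-compact set. The subsets defined by $I_\cP\geq1-\kappa$ are closed and non-empty, and they decrease as $\cP$ is refined. So there is one pair $(\nu,\nu')$ with $I_\cP(\nu,\nu')\geq1-\kappa$ for all $\cP$. Choose $\cP$ separating the points of the finite set $S\cdot\supp\nu\cup\supp\nu'$. For the unit vectors $\xi:=\nu^{1/p}\in\ell_p\widehat X$ and $\zeta:=(\nu')^{1/q}\in\ell_q\widehat X$, we get
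\[\frac1{\abs S}\sum_{s\in S}\inpro{\lambda_{\widehat X}(s)\xi,\zeta}\geq1-\kappa.\]
The action on $\widehat X$ is free, so $\lambda_{\widehat X}$ is a multiple of the regular representation $\lambda$. Letting $\ve\to0$, we see that $\sum_{s\in S}\lambda(s)$ has norm $\abs S$ on $\ell_p\Ga$. By interpolation between $\ell_1$ and $\ell_2$, it also has norm $\abs S$ on $\ell_2\Ga$. Since $S$ was arbitrary, $\Ga$ is amenable by Kesten's criterion~\cite{Kes59}.

Conversely, let $\Ga$ be amenable. We recall the transference argument~\cite{CW77}. Let $\sigma$ be an isometric representation on an $L_p$-space, let $(b_s)_{s\in S}$ be $N\times N$ matrices, and let $\xi\in\ell_p^N(L_p)$. For a finite $F\subset\Ga$, put $\Xi(t):=(1\otimes\sigma_t^{-1})\xi$ if $t\in S^{-1}F$, and $\Xi(t):=0$ otherwise. For $t\in F$,
\[\sum_sb_s\Xi(s^{-1}t)=(1\otimes\sigma_t^{-1})\sum_s(b_s\otimes\sigma_s)\xi.\]
Taking F{\o}lner sets for $F$, we obtain
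\[\Norm{\sum_sb_s\otimes\sigma_s}\leq\Norm{\sum_sb_s\otimes\lambda(s)}.\]
Equality holds for $\sigma=u$. Indeed, for every finite $T\subset\Ga$ there is a non-null set $A$ whose translates $tA$, $t\in T$, are disjoint, and $\delta_t\mapsto\mu(A)^{-1/p}1_{tA}$ is then an isometric embedding of $\ell_pT$ compatible with translations. So $F^p(\Ga)$ and the Koopman algebra are both $p$-completely isometric to a subalgebra of $\Roe(\Ga\acts\Ga)$. Uniform measures on $Tx$, for right F{\o}lner sets $T$, witness property A. Both algebras are therefore $p$-exact by Proposition~\ref{prop:nuc}.
\end{proof}

\section{Schreier graphs}
When the group permutes the atoms, the matrices $b_s$ can be written down directly, and the size of the constant in \eqref{eq:dom} does not matter.
\begin{lem}\label{lem:sign}
Let $1<p<2$ and let $\Ga$ act on a set $X$. Suppose that $(\lambda_X(t))_{t\in T}$ is $C$-dominated by contractions $c_t\in\IM_n^p$. Then every positive $T$-matrix $a$ and every integer $K\geq1$ satisfy
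\[\norm{a}\leq C\Bigl(\max_{\abs Y\leq K}\norm{P_Ya}+n^{1/p}K^{1/2-1/p}\norm{a}\Bigr).\]
\end{lem}
\begin{proof}
Write $a=\sum_t\lambda_X(t)a_t$, and choose a finite set $V$ containing $\supp a_t$ and $t\cdot\supp a_t$ for all $t$. Let $r_y$, $y\in V$, be the coordinate functions on $\{\pm1\}^V$ with the uniform probability measure. Define $R:\ell_pV\to L_p(\{\pm1\}^V)$ by $R\delta_y:=r_y$, and put $b_t:=R\lambda_X(t)a_t$. For $\xi\in\ell_pV$,
\[\Bigl(\sum_tb_t\otimes\lambda_X(t)\Bigr)\sum_x\xi(x)\,\delta_x\otimes\delta_x=\sum_y(a\xi)(y)\,r_y\otimes\delta_y.\]
The right side has norm $\norm{a\xi}$. Hence $\norm{a}\leq C\norm{\sum_tb_t\otimes c_t}$.

Let $f\in\ell_p(V;\ell_p^n)$ be a unit vector. Its image under $\sum_tb_t\otimes c_t$ is $\sum_yr_y\otimes h(y)$, where
\[h(y):=\sum_{tx=y}a_t(x)\,c_tf(x)\in\ell_p^n.\]
Take pointwise norms, $F(x):=\norm{f(x)}$ and $H(y):=\norm{h(y)}$. Then $\norm F_p=1$ and $H\leq aF$. If $h_1,\dots,h_n$ are the coordinates of $h$, then \eqref{eq:type} gives
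\[\Norm{\sum_yr_y\otimes h(y)}\leq\Bigl(\sum_j\norm{h_j}_2^p\Bigr)^{1/p}.\]
Let $Y$ consist of $K$ points at which $H$ is largest, or let $Y=V$ if $\abs V\leq K$. On $Y$ we have
\[\Bigl(\sum_j\norm{P_Yh_j}_2^p\Bigr)^{1/p}\leq\Bigl(\sum_j\norm{P_Yh_j}_p^p\Bigr)^{1/p}=\norm{P_YH}_p\leq\norm{P_Ya}.\]
Outside $Y$ we have $H\leq K^{-1/p}\norm H_p$, so that for each $j$,
\[\norm{(1-P_Y)h_j}_2\leq\norm{(1-P_Y)H}_2\leq K^{1/2-1/p}\norm H_p\leq K^{1/2-1/p}\norm a.\]
The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Property A implies $p$-exactness of the subalgebra $F^p_X(\Ga)\subset\Roe(\Ga\acts X)$ by Proposition~\ref{prop:nuc}. It remains to deduce property A from $\exc_p(F^p_X(\Ga))<C<\infty$. By Lemma~\ref{lem:dom}, every finite family $(\lambda_X(t))_{t\in T}$ is $C$-dominated, and we may assume $1<p<2$. Given $T$, and hence $n$, choose $K$ with $Cn^{1/p}K^{1/2-1/p}\leq1/2$. Lemma~\ref{lem:sign} verifies the hypothesis of Proposition~\ref{prop:onl} with the constant $2C$.
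\end{proof}

\begin{rem}
The proof uses only domination with a fixed constant. So $\exc_p(F^p(\Ga))=\infty$ as soon as some Schreier graph of $\Ga$ fails property A. For an arbitrary non-amenable group, Theorem~\ref{thm:A} gives $\exc_p(F^p(\Ga))>1$, and we do not know whether this constant is always infinite.
\end{rem}

For a metric space $X$ of bounded geometry, $\Roe(X)$ denotes the norm closure of the bounded operators of finite propagation on $\ell_pX$.
\begin{corA}\label{cor:Roe}
Let $X$ be a metric space of bounded geometry and $1<p<\infty$, $p\neq2$. Then $X$ has property A if and only if $\Roe(X)$ is $p$-nuclear, if and only if $\exc_p(\Roe(X))<\infty$.
\end{corA}
\begin{proof}
Let $\Ga$ be the group of permutations of $X$ with bounded displacement. By edge coloring (see~\cite[Appendix]{Nis24}), each set $\{(x,y):d(x,y)\leq r\}$ is covered by the graphs of finitely many elements of $\Ga$. So $\Roe(X)=\Roe(\Ga\acts X)$, and property A for $X$ is the same as property A for the Schreier graph. Now apply Proposition~\ref{prop:nuc} and Theorem~\ref{thm:B}.
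\end{proof}

\section{Appendix}\label{appendix}
Here we prove the two propositions on property A. The first proof follows~\cite{Chu26}.
\begin{proof}[Proof of Proposition~\ref{prop:nuc}]
Let $\eta$ and $T$ be as in the definition of property A. The sets $X_z:=\{x:\eta_x(z)>0\}\subset T^{-1}z$ have at most $\abs T$ elements. Define maps $V:\ell_pX\to\bigoplus_z\ell_pX_z$ and $W$ in the opposite direction by
\[(V\xi)_z(x):=\eta_x(z)^{1/p}\xi(x),\qquad W\bigl((\xi_z)_z\bigr)(x):=\sum_z\eta_x(z)^{1/q}\xi_z(x),\]
where the direct sum is in the $\ell_p$ sense. Both $V$ and $W^*$ are isometries. Thus
\[\Phi(a):=(P_{X_z}aP_{X_z})_z,\qquad\Psi\bigl((a_z)_z\bigr):=W\Bigl(\bigoplus_za_z\Bigr)V\]
are $p$-complete contractions between $\Roe(\Ga\acts X)$ and $\prod_z\IB(\ell_pX_z)$. The composition $\Psi\Phi$ multiplies the $(y,x)$-entry by $\sum_z\eta_y(z)^{1/q}\eta_x(z)^{1/p}$, which lies between $1-\norm{\eta_x-\eta_y}_1$ and $1$. So as $S$ increases and $\ve\to0$, the maps $\Psi\Phi$ converge to the identity on each $f\lambda_X(s)$, and hence in the point-norm topology.

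Fix operators $a^1,\dots,a^m$ and $\delta>0$, and enumerate each $X_z$. The tuples $(\Phi(a^i)_z)_i$ form a totally bounded set. So there are a finite set $J$ and a map $j:X\to J\subset X$ such that $\abs{X_z}=\abs{X_{j(z)}}$ and $\norm{\Phi(a^i)_z-\Phi(a^i)_{j(z)}}\leq\delta$ for all $i$ and $z$. Put $\vp(a):=\bigoplus_{z\in J}\Phi(a)_z$. For a matrix $b$ on $\bigoplus_{z\in J}\ell_pX_z$ with diagonal blocks $b_z$, put $\psi(b):=\Psi((b_{j(z)})_z)$. These are $p$-complete contractions, and $\norm{\psi\vp(a^i)-\Psi\Phi(a^i)}\leq\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onl}]
Fix a finite symmetric set $S\ni e$ and $0<\ve<1$. Consider the graph on $X$ whose edges are the pairs $\{x,sx\}$ with $s\in S$ and $sx\neq x$. Choose $k$ with $C^{-q/2k}\geq1-\ve^2$, take $K$ for $T=S^k$, and put $K':=K\abs S^k$.

Let $w\neq0$ be a finitely supported non-negative weight on the edges, and let $m(x)$ be the total weight of the edges at $x$. On $V:=\supp m$, consider the lazy random walk
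\[(M\phi)(x):=\frac12\phi(x)+\frac1{2m(x)}\sum_yw(x,y)\phi(y).\]
It has norm $1$ on every $L_r(V,m)$ and is positive semidefinite on $L_2(V,m)$. The operator $m^{1/p}M^km^{-1/p}$ is a positive $T$-matrix of norm $1$ on $\ell_pX$. So there is $Y\subset V$ with $\abs Y\leq K$ such that $P_YM^k$ has norm at least $1/C$ on $L_p(V,m)$. Put $Y':=V\cap S^kY$ and $M':=P_{Y'}MP_{Y'}$. Since $P_YM^k=P_Y(M')^k$, interpolation between $L_1$ and $L_2$ gives
\[C^{-1/k}\leq\norm{M'}_{p\to p}\leq\norm{M'}_{2\to2}^{2/q}.\]
A real top eigenvector $\phi$ of $M'$ is therefore supported in $Y'$ and satisfies
\[\sum_{\{x,y\}}w(x,y)(\phi(x)-\phi(y))^2=2\inpro{(1-M)\phi,\phi}_{L_2(m)}\leq2\ve^2\norm\phi^2_{L_2(m)}.\]
By the Cauchy--Schwarz inequality,
\[\sum_{\{x,y\}}w(x,y)\abs{\phi(x)^2-\phi(y)^2}\leq2\ve\norm\phi_{L_2(m)}^2.\]
Hence some non-empty level set $A\subset Y'$ of $\phi^2$ has edge boundary of weight at most $2\ve\,m(A)$. This is at most $4\ve$ times the weight of all edges meeting $A$, and $\abs A\leq K'$.

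Delete the edges meeting $A$ and repeat until no weight is left. Splitting the resulting sets into connected components, we reach the following conclusion. For any weight on a finite subgraph, its vertices can be partitioned into connected sets of size at most $K'$ so that the edges between different parts carry at most a fraction $4\ve$ of the weight. By the minimax theorem, each finite subgraph has a random partition of this kind in which every edge is cut with probability at most $4\ve$.

Let $\eta_x$ be the expectation of the uniform measure on the part containing $x$. Then $\supp\eta_x\subset S^{K'}x$, and $\norm{\eta_x-\eta_y}_1\leq8\ve$ along every edge of the subgraph. A pointwise limit point of these maps, along the net of finite induced subgraphs, witnesses property A.
\end{proof}

\begin{thebibliography}{CTWY08}
\bibitem[Als83]{Als83} D.~E. Alspach, \emph{Small into isomorphisms on $L_p$ spaces}, Illinois J. Math. \textbf{27} (1983), 300--314.
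\bibitem[ALR10]{ALR10} G.~An, J.-J. Lee and Z.-J. Ruan, \emph{On $p$-approximation properties for $p$-operator spaces}, J. Funct. Anal. \textbf{259} (2010), 933--974.
\bibitem[BLR93]{BLR93} M.~Blum, M.~Luby and R.~Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993), 549--595.
\bibitem[BO08]{BO08} N.~P. Brown and N.~Ozawa, \emph{$\mathrm{C}^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.
\bibitem[CTWY08]{CTWY08} X.~Chen, R.~Tessera, X.~Wang and G.~Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. \textbf{218} (2008), 1496--1511.
\bibitem[Chu26]{Chu26} Y.~C. Chung, \emph{On some $p$-approximation properties of discrete groups and $\ell^p$ uniform Roe algebras}, arXiv:2606.27230.
\bibitem[CW77]{CW77} R.~R. Coifman and G.~Weiss, \emph{Transference methods in analysis}, CBMS Regional Conf. Ser. Math. 31, Amer. Math. Soc., 1977.
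\bibitem[Dor75]{Dor75} L.~E. Dor, \emph{On projections in $L_1$}, Ann. of Math. \textbf{102} (1975), 463--474.
\bibitem[GT15]{GT15} E.~Gardella and H.~Thiel, \emph{Group algebras acting on $L^p$-spaces}, J. Fourier Anal. Appl. \textbf{21} (2015), 1310--1343.
\bibitem[HR00]{HR00} N.~Higson and J.~Roe, \emph{Amenable group actions and the Novikov conjecture}, J. Reine Angew. Math. \textbf{519} (2000), 143--153.
\bibitem[Kes59]{Kes59} H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.
\bibitem[Kir93]{Kir93} E.~Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group $\mathrm{C}^*$-algebras}, Invent. Math. \textbf{112} (1993), 449--489.
\bibitem[Lam58]{Lam58} J.~Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. \textbf{8} (1958), 459--466.
\bibitem[Nis24]{Nis24} H.~Nishikawa, \emph{$\mathrm{C}^*$-exactness and property A for group actions}, arXiv preprint, 2024.
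\bibitem[Oza00]{Oza00} N.~Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 691--695.
\bibitem[Phi13]{Phi13} N.~C. Phillips, \emph{Crossed products of $L^p$ operator algebras and the K-theory of Cuntz algebras on $L^p$ spaces}, arXiv:1309.6406.
\bibitem[Pis90]{Pis90} G.~Pisier, \emph{Completely bounded maps between sets of Banach space operators}, Indiana Univ. Math. J. \textbf{39} (1990), 249--277.
\bibitem[Pis95]{Pis95} G.~Pisier, \emph{Exact operator spaces}, Ast\'erisque \textbf{232} (1995), 159--186.
\bibitem[Sak14]{Sak14} H.~Sako, \emph{Property A and the operator norm localization property for discrete metric spaces}, J. Reine Angew. Math. \textbf{690} (2014), 207--216.
\bibitem[Sak20]{Sak20} H.~Sako, \emph{Finite-dimensional approximation properties for uniform Roe algebras}, J. Lond. Math. Soc. \textbf{102} (2020), 623--644.
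\bibitem[Was76]{Was76} S.~Wassermann, \emph{On tensor products of certain group $\mathrm{C}^*$-algebras}, J. Funct. Anal. \textbf{23} (1976), 239--254.
\bibitem[Yu00]{Yu00} G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.
\end{thebibliography}
\end{document}
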